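# A short direct proof of scattering for the focusing energy-critical inhomogeneous NLS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of global well-posedness and scattering below the ground state for the focusing energy-critical inhomogeneous nonlinear Schrödinger equation. It covers non-radial $\dot H^1$ data, all $n\ge3$ and all $0<b<\min(2,n/2)$. The proof uses no concentration compactness and no stability theory, and it gives an explicit spacetime bound. Its main step traces each concentration of the solution back in time to a concentration of the free evolution of the data.

## 1. Introduction

Let $n\ge 3$ and $0<b<\min(2,n/2)$, and put
$$\alpha=\frac{4-2b}{n-2},\qquad p=\alpha+2,\qquad 2^*=\frac{2n}{n-2},\qquad 2_*=\frac{2n}{n+2},\qquad \kappa=\frac{2(n+2)}{n-2}.$$
We study
$$iu_t+\Delta u=-F(u),\qquad F(u)=|x|^{-b}|u|^\alpha u,\qquad u(0)=\phi\in\dot H^1(\mathbb R^n).\tag{1}$$
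The energy and the ground state are
$$E[f]=\frac12\int|\nabla f|^2-\frac1p\int|x|^{-b}|f|^p,\qquad Q(x)=\Big(1+\frac{|x|^{2-b}}{(n-2)(n-b)}\Big)^{-\frac{n-2}{2-b}},$$
and $\Delta Q+F(Q)=0$. We write $\|\cdot\|_{a,d}$ for the norm of the Lorentz space $L^{a,d}(\mathbb R^n)$, and
$$K=\|\nabla Q\|_2,\qquad D(f)=\|\nabla f\|_{2^*,2}.$$
A *solution* on an interval $I$ is a function $u\in C(I;\dot H^1)$ with $D(u)\in L^2_{\rm loc}(I)$ that satisfies Duhamel's formula.

**Theorem.** *Suppose $E[\phi]<E[Q]$ and $\|\nabla\phi\|_2<\|\nabla Q\|_2$. Then (1) has a unique solution $u$ on $\mathbb R$. It scatters, that is, $e^{-it\Delta}u(t)$ converges in $\dot H^1$ as $t\to\pm\infty$. Moreover $E[\phi]\ge0$ and*
$$\int_{\mathbb R}D(u(t))^2\,dt+\int_{\mathbb R}\int_{\mathbb R^n}|u|^{\frac{2(n+2)}{n-2}}\,dx\,dt\le E[\phi]\,\exp\exp\frac C\delta,\qquad \delta=1-\Big(\frac{E[\phi]}{E[Q]}\Big)^{\alpha/2},\tag{2}$$
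*where $C=C(n,b)$.*

The Riesz transforms are bounded on $L^{2^*,2}$, so (2) gives $u\in L^2(\mathbb R;\dot W^{1;2^*,2})$. The right side of (2) is a continuous function of $E[\phi]$. The Theorem therefore contains the main theorem of Park [16] in full.

### Previous results

Cho, Hong and Lee [5] and Cho and Lee [6] treated radial data for $n=3$. For non-radial data, Guzmán and Murphy [8] treated $(n,b)=(3,1)$, and Guzmán and Xu [9] treated $n=3,4,5$ with $b\le\min(\frac4n,\frac{6-n}2)$. The full range is due to Park [16], who reports a similar independent result of Liu and Zhang. Yang, Zhang and Liu [18] recently gave a proof for the defocusing equation in the full range.

All proofs known to me follow the concentration-compactness method of Kenig and Merle [11]. In the full range, as carried out in [16], this requires:

- a stability theory, which for $\alpha<1$ rests on exotic Strichartz estimates and weighted fractional chain rules;
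- linear and nonlinear profile decompositions, with a separate construction for profiles far from the origin;
- a Palais–Smale condition, a minimal non-scattering solution, and two rigidity arguments.

The method gives no explicit spacetime bound.

Proofs without concentration compactness were known for neighbouring problems. Tao [17], refining Bourgain [2], gave one for the radial defocusing equation with $b=0$. Park adapted it to the radial defocusing equation with $b>0$; see [16, Theorem 1.1]. For intercritical equations with finite-mass data there is the method of Dodson and Murphy [7], adapted to $b>0$ in [14, 3].

### What is new

The proof is new and, to my knowledge, so is the explicit bound (2). None of the machinery listed above is used. There are no fractional derivatives, no Littlewood–Paley decompositions, and no case distinctions on $n$, $b$ or $\alpha$. We quote only the classical inequalities in Section 2. Everything else, including the local theory in $\dot H^1$, is proved here.

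The Theorem comes from an inequality at fixed time. For every $\varepsilon>0$, a solution below the ground state satisfies
$$\|\nabla F(u(t))\|_{2_*,2}\le\varepsilon\,D(u(t))+C_{\varepsilon,\delta}\,D(e^{it\Delta}\phi)\qquad\text{for a.e. }t.\tag{3}$$
One application of the endpoint Strichartz estimate then finishes the proof.

The first term on the right of (3) suffices unless $u(t)$ has a *bubble*: a definite amount of a scale-invariant norm in a ball about the origin, of radius comparable to $1/D(u(t))$. By Duhamel's formula, a bubble is either visible in the free evolution or has a *parent*, an earlier bubble of comparable radius. Following parents produces a chain. The virial identity and Hardy's inequality force the chain to stop at a bubble comparable to the first one. There the free evolution concentrates, which gives the second term of (3).

Several ingredients are borrowed.

- Combining local mass conservation with Hardy's inequality to limit the number of scales comes from the Bourgain–Tao argument [2, 17].
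- Treating the distant past by finite differences comes from [17].
- Energy trapping and the localized virial identity are used as in [11].
- That the decay of $|x|^{-b}$ can replace radial symmetry was observed in [13, 8].
- Lorentz spaces were used for this equation in [1], and contraction in a metric without derivatives is a standard device [4].

## 2. Tools

Constants $c,C$, and those implicit in $\lesssim$, depend only on $n$, $b$ and fixed exponents, unless a subscript says otherwise. Let $B_r=\{|x|<r\}$. Fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$, and put $\chi_r(x)=\chi(x/r)$. We quote three groups of facts.

**(A) Lorentz spaces** [15]. First indices lie in $(1,\infty)$. We have $L^{a,a}=L^a$, the space $L^{a,d}$ grows with $d$, and $|x|^{-\gamma}\in L^{n/\gamma,\infty}$. The Hölder and interpolation inequalities are
$$\|fg\|_{a,2}\lesssim\|f\|_{a_1,\infty}\|g\|_{a_2,2}\quad\Big(\frac1a=\frac1{a_1}+\frac1{a_2}\Big),\qquad \|g\|_{a,2}\lesssim\|g\|_{a_0,2}^{1-\theta}\|g\|_{a_1,2}^{\theta}\quad\Big(\frac1a=\frac{1-\theta}{a_0}+\frac\theta{a_1}\Big).$$
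For $1<a<n$, $\frac1{a^*}=\frac1a-\frac1n$, and $f$ vanishing at infinity (in measure), the Sobolev and Hardy inequalities are
$$\|f\|_{a^*,2}+\|f/|x|\|_{a,2}\lesssim\|\nabla f\|_{a,2}.$$

**(B) Linear estimates.** For $2\le a\le\infty$,
$$\|e^{it\Delta}g\|_a\lesssim|t|^{-n(\frac12-\frac1a)}\|g\|_{a'}.\tag{4}$$
For $2<a<\infty$, real interpolation allows $\|g\|_{a',2}$ on the right.

Put $S(I)=C_b(I;L^2)\cap L^2(I;L^{2^*,2})$, with the sum of the two norms, and $N(I)=L^2(I;L^{2_*,2})$. The endpoint Strichartz estimate [10, Theorem 10.1] says that, for $0\in I$,
$$\Big\|e^{it\Delta}g+\int_0^te^{i(t-s)\Delta}G(s)\,ds\Big\|_{S(I)}\le C_0\big(\|g\|_2+\|G\|_{N(I)}\big).\tag{5}$$

**(C) The sharp Hardy–Sobolev inequality** [12]. The function $Q$ maximizes $\int|x|^{-b}|f|^p/\|\nabla f\|_2^p$ on $\dot H^1\setminus\{0\}$. Its equation gives $\int|x|^{-b}Q^p=K^2$, so
$$\int|x|^{-b}|f|^p\le K^{-\alpha}\|\nabla f\|_2^p,\qquad E[Q]=\frac{\alpha}{2p}K^2.\tag{6}$$

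We record some consequences of (A). If $0\le\theta<\min(1,\frac{n-2}2)$ and $\frac1a=\frac12-\frac\theta n$, then $2\le a<n$ and
$$\|f\|_{a^*}\lesssim\|\nabla f\|_{a,2}\lesssim\|\nabla f\|_2^{1-\theta}D(f)^\theta.\tag{7}$$
The choice $\theta=2/\kappa$ gives $a^*=\kappa$, hence
$$\|f\|_\kappa^\kappa\lesssim D(f)^2\qquad\text{if }\|\nabla f\|_2\le K.\tag{8}$$
The choice $\theta=1/(\alpha+1)$ is allowed because $b<n/2$. Call the corresponding exponent $a=q$. Then
$$\frac bn+\frac{\alpha+1}{2^*}=\frac1{2_*},\qquad\frac bn+\frac{\alpha+1}{q^*}=\frac12,\qquad\frac bn+\frac\alpha{q^*}+\frac1q=\frac1{2_*}.$$
Pointwise we have
$$|F(f)-F(g)|\lesssim|x|^{-b}(|f|+|g|)^\alpha|f-g|,\qquad|\nabla F(f)|\lesssim|x|^{-b}|f|^\alpha\Big(|\nabla f|+\frac{|f|}{|x|}\Big).\tag{9}$$
By (A), therefore, $F:\dot H^1\to L^{2_*,2}$ is continuous and
$$\|F(f)\|_{2_*,2}\lesssim\|\nabla f\|_2^{\alpha+1},\tag{10}$$
$$\|F(f)\|_2+\|\nabla F(f)\|_{2_*,2}\lesssim\|\nabla f\|_{q,2}^{\alpha+1}\lesssim\|\nabla f\|_2^\alpha D(f),\tag{11}$$
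$$\|F(f)-F(g)\|_{2_*,2}\lesssim\big(\|\nabla f\|_{q,2}+\|\nabla g\|_{q,2}\big)^\alpha\|f-g\|_{q,2}.\tag{12}$$

## 3. Local theory

This section is routine. Throughout the paper, $U(t)=e^{it\Delta}\phi$.

**Lemma 1.** *For every $\phi\in\dot H^1$, (1) has a unique maximal solution, defined on an open interval $(T_-,T_+)$. If $\|\nabla u\|_{S([0,T_+))}<\infty$, then $T_+=\infty$ and $u$ scatters forward in time.*

*Proof.* Let $W(I)=L^{2(\alpha+1)}(I;L^{q,2})$. By interpolation, $\|g\|_{W(I)}\lesssim\|g\|_{S(I)}$. Given a small $\varepsilon>0$, choose a bounded interval $I$ around $0$ with $\|\nabla U\|_{W(I)}\le\varepsilon$. On the closed subset $\{w:\|\nabla w\|_{W(I)}\le\varepsilon\}$ of $W(I)$, define
$$\Phi(w)(t)=i\int_0^te^{i(t-s)\Delta}F(U+w)(s)\,ds.$$
By (5) and (10)–(12),
$$\|\Phi(0)\|_S\lesssim|I|^{1/2}\|\nabla\phi\|_2^{\alpha+1},\qquad\|\nabla\Phi(w)\|_S\lesssim\varepsilon^{\alpha+1},\qquad\|\Phi(w)-\Phi(\tilde w)\|_S\lesssim\varepsilon^\alpha\|w-\tilde w\|_W.$$
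So $\Phi$ is a contraction of this set. Its fixed point $w$ gives a solution $u=U+w$.

Suppose two solutions $u,\tilde u$ agree at some time, and let $I$ be a compact interval containing that time. By (5) and (10), $u-\tilde u\in S(I)$. By (12),
$$\|u-\tilde u\|_{W(I)}\lesssim\big(\|\nabla u\|_{W(I)}+\|\nabla\tilde u\|_{W(I)}\big)^\alpha\|u-\tilde u\|_{W(I)}.$$
Thus $u=\tilde u$ on $I$ if $I$ is short. This proves uniqueness.

If $\nabla u\in S([0,T_+))$, then $\nabla F(u)\in N([0,T_+))$ by (11). By (5), $e^{-it\Delta}u(t)$ is Cauchy in $\dot H^1$ as $t\to T_+$. If $T_+$ were finite, $u(t)$ would converge in $\dot H^1$, and local existence would extend $u$ past $T_+$. ∎

**Lemma 2.** *Solutions conserve the energy. They also satisfy, in integrated form,*
$$\frac d{dt}\int\chi_r^2|u|^2=4\operatorname{Im}\int\chi_r\bar u\,\nabla\chi_r\cdot\nabla u\tag{13}$$
*and, with $X(x)=x\chi_r(x)$ and $Z_r=\operatorname{Im}\int\bar u\,X\cdot\nabla u$,*
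$$Z_r'=2\operatorname{Re}\sum_{j,k}\int\partial_jX_k\,\partial_j\bar u\,\partial_ku-\frac12\int|u|^2\Delta\operatorname{div}X-\frac1p\int\Big(\alpha\operatorname{div}X+2b\frac{x\cdot X}{|x|^2}\Big)\frac{|u|^p}{|x|^b}.\tag{14}$$
*The free evolution $U$ also satisfies (13).*

*Proof.* Work on a compact time interval. Let $u_\epsilon$ and $F_\epsilon$ be the spatial mollifications of $u$ and $F(u)$. Then $u_\epsilon\in C^1_t\dot H^1$ and $\partial_tu_\epsilon=i(\Delta u_\epsilon+F_\epsilon)$. As $\epsilon\to0$, we have $\nabla u_\epsilon\to\nabla u$ in $S$ and, by (11), $F_\epsilon\to F(u)$ in $L^2_{t,x}$.

With $G_\epsilon=F(u_\epsilon)-F_\epsilon$,
$$\frac d{dt}E[u_\epsilon]=\operatorname{Im}\int\big(\bar G_\epsilon F_\epsilon-\nabla\bar G_\epsilon\cdot\nabla u_\epsilon\big).$$
By (11), $G_\epsilon$ is bounded in $L^2_{t,x}$ and $\nabla G_\epsilon$ is bounded in $N$. Both tend to zero as distributions, by the continuity of $F$, and hence weakly in these spaces. They are paired with strongly convergent factors, so the time integral tends to zero. This proves conservation of energy.

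For (13), differentiate $\int\chi_r^2|u_\epsilon|^2$, integrate by parts, let $\epsilon\to0$, and use that $\bar uF(u)$ is real. The same computation applies to $U$.

For (14), start from
$$\frac d{dt}\operatorname{Im}\int\bar u_\epsilon X\cdot\nabla u_\epsilon=-\operatorname{Re}\int(\Delta\bar u_\epsilon+\bar F_\epsilon)(2X\cdot\nabla u_\epsilon+u_\epsilon\operatorname{div}X).$$
After integration by parts, the Laplacian term converges to the first two terms of (14). The other term converges to
$$-\int|x|^{-b}\Big(\frac2pX\cdot\nabla|u|^p+|u|^p\operatorname{div}X\Big).$$
One more integration by parts gives the last term of (14). It is legitimate for a.e. $t$, since $F(u(t))\in L^2$ implies $X|x|^{-b}|u(t)|^p\in W^{1,1}$. ∎

## 4. Three facts about bubbles

In Sections 4 and 5, $u$ is a solution on $[0,T]$ such that, for some $0<\delta\le1$,
$$\|\nabla u(t)\|_2^\alpha\le(1-\delta)K^\alpha\qquad(0\le t\le T).\tag{H}$$
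All times lie in $[0,T]$, and no constant depends on $T$.

Put $\beta=b/p$. Then $\frac np-\beta=\frac{n-2}2$ and $0<\beta<\frac{n-2}2$. Define
$$m(f,r)=r^{-\beta}\|f\|_{L^p(B_r)}.$$
Under the scaling $f_\lambda(x)=\lambda^{(n-2)/2}f(\lambda x)$ we have $m(f_\lambda,r)=m(f,\lambda r)$. Hölder's inequality gives $\int_{B_r}|f|^p\le\|f\|_{L^2(B_r)}^b\|f\|_{2^*}^{p-b}$. With the Sobolev and Hardy inequalities, this yields
$$m(f,r)\lesssim\big(r^{-1}\|f\|_{L^2(B_r)}\big)^\beta\lesssim1\qquad\text{if }\|\nabla f\|_2\le2K.\tag{15}$$

Let $\eta>0$ be a small parameter. It will be fixed in Section 6 in terms of $n$ and $b$ only. We call a pair $(t,r)$

- a **bubble** if $m(u(t),r)\ge\eta$;
- **free** if $m(U(t),r)\ge\eta/2$.

**Lemma 3 (mass spreads at bounded speed).** *There is $M=M(\eta)\ge2$ with the following property. Let $w$ be $u$ or $U$, and suppose $m(w(t),r)\ge\eta/2$. If $\mu\ge1$ and $|t'-t|\le\mu r^2$, then*
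$$\|w(t')\|_{L^2(B_{M\mu r})}\ge r/M.$$

*Proof.* By (15), $\|w(t)\|_{L^2(B_r)}\ge c_\eta r$. By (13), $\|\chi_Rw\|_2$ is a Lipschitz function of time with constant $C/R$. Taking $R=M\mu r/2\ge r$ gives
$$\|w(t')\|_{L^2(B_{M\mu r})}\ge c_\eta r-C\mu r^2/R=(c_\eta-2C/M)\,r.$$
This is at least $r/M$ if $M$ is large. ∎

The next lemma is the only place where the gap $\delta$ is used.

**Lemma 4 (concentration cannot last).** *Let $0<\gamma\le1$. If $\int_{B_R}|u(t)|^2|x|^{-2}\,dx\ge\gamma$ for all $t$ in an interval $I$, then $|I|\le e^{C/(\gamma\delta)}R^2$.*

*Proof.* Let $h=|\nabla u|^2+|x|^{-2}|u|^2+|x|^{-b}|u|^p$, so that $\int h\,dx\lesssim1$. Fix $r\ge R$ and put $v=\chi_ru$. On $B_r$ we have $X=x$ and $v=u$. Since $\alpha n+2b=2p$, identity (14) gives
$$Z_r'\ge2\|\nabla v\|_2^2-2\int|x|^{-b}|u|^\alpha|v|^2-C\int_{r\le|x|\le2r}h.$$
By Hölder's inequality, (6) and (H),
$$\int|x|^{-b}|u|^\alpha|v|^2\le K^{-\alpha}\|\nabla u\|_2^\alpha\|\nabla v\|_2^2\le(1-\delta)\|\nabla v\|_2^2.$$
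Hardy's inequality gives $\|\nabla v\|_2^2\gtrsim\gamma$ on $I$. Hence
$$Z_r'\ge c\gamma\delta-C\int_{r\le|x|\le2r}h\qquad\text{a.e. on }I.$$
Hardy's inequality also gives $|Z_r|\lesssim r^2$.

Now sum over $r=2^jR$ with $0\le j<J$, and integrate over $I$. The annuli do not overlap, so
$$(Jc\gamma\delta-C)\,|I|\lesssim4^JR^2.$$
Choose $J=\lceil(C+1)/(c\gamma\delta)\rceil$. ∎

**Lemma 5 (bubbles have parents).** *There is $\eta_0=\eta_0(n,b)>0$ such that, for each $0<\eta\le\eta_0$, there is $A=A(\eta)\ge2$ with the following property. For every bubble $(t,r)$ that is not free, there is a bubble $(t',r')$ with*
$$A^{-1}r^2\le t-t'\le Ar^2,\qquad A^{-2}r\le r'\le A^2r.\tag{16}$$

We call $(t',r')$ a *parent* of $(t,r)$. The parent meets the same threshold $\eta$, so the lemma can be iterated.

*Proof.* By scaling, assume $r=1$. Suppose that the bubble $(t,1)$ is not free and has no parent. Write
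$$u(t)-U(t)=i\int_0^te^{is\Delta}F(u(t-s))\,ds=w_1+w_2+w_3,$$
where $w_1,w_2,w_3$ are the integrals over the parts of $[0,t]$ on which $s<1/A$, $1/A\le s\le A$, and $s>A$. Some of these parts may be empty. The integral over $[s_1,s_2]$ equals $e^{is_1\Delta}u(t-s_1)-e^{is_2\Delta}u(t-s_2)$, so
$$\|\nabla w_j\|_2\le2K\qquad(j=1,2,3).$$
We estimate each $w_j$ in $L^p(B_1)$. Below, $f$ stands for $u(t-s)$.

*The recent past.* By (5) and (10), $\|w_1\|_2\lesssim A^{-1/2}$. By (15),
$$\|w_1\|_{L^p(B_1)}\lesssim A^{-\beta/2}.\tag{17}$$

*Intermediate times.* Fix $s\in[1/A,A]\cap[0,t]$. For $k\in\mathbb Z$, put $\rho_k=2^ks$, and let $F_k$ be the restriction of $F(f)$ to $\{\rho_k/2\le|x|<\rho_k\}$. Then
$$\|F_k\|_{p'}\lesssim\rho_k^{-b}\|f\|_{L^p(B_{\rho_k})}^{p-1}=\rho_k^{-\beta}\,m(f,\rho_k)^{\alpha+1},\qquad\|F_k\|_1\lesssim\rho_k^{n/p}\|F_k\|_{p'}\lesssim\rho_k^{\frac{n-2}2}m(f,\rho_k)^{\alpha+1}.$$
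For $k>0$, apply (4) with $a=p$; the decay factor is $s^{-1+\beta}$. For $k\le0$, apply (4) with $a=\infty$, and use $\beta<\frac{n-2}2$. In both cases,
$$\|e^{is\Delta}F_k\|_{L^p(B_1)}\lesssim s^{-1}\,2^{-\beta|k|}\,m(f,\rho_k)^{\alpha+1}.$$
If $2^{|k|}\le A$, the pair $(t-s,\rho_k)$ satisfies (16). It is not a parent, so $m(f,\rho_k)<\eta$. For the other $k$ we use $m(f,\rho_k)\lesssim1$. Summing in $k$ and integrating in $s$ gives
$$\|w_2\|_{L^p(B_1)}\lesssim(\eta^{\alpha+1}+A^{-\beta})\log A.\tag{18}$$

*The distant past.* Estimates (4) and (10) give only the decay $s^{-1}$, which is not integrable. A finite difference decays faster. Let $\tau g(x)=g(x+2e_1)$, and define $a\in(2^*,\infty)$ by
$$\frac1{a'}=\frac1{2_*}+\frac1{4n}=\frac12+\frac5{4n}.$$
We claim that $\|\tau F(f)-F(f)\|_{a',2}\lesssim1$. With $\omega=|x|^{-b}$,
$$|\tau F(f)-F(f)|\lesssim|\tau\omega-\omega|\,|\tau f|^{\alpha+1}+\omega\,(|f|+|\tau f|)^\alpha\,|\tau f-f|.$$
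The function $\tau\omega-\omega$ has two singularities of order $b$ and is $O(|x|^{-b-1})$ at infinity, so it lies in $L^{n/(b+1/4)}$. The function $\tau f-f$ is bounded in $L^2$ by $2\|\nabla f\|_2$, and is also bounded in $L^{2^*,2}$. It is therefore bounded in $L^{d,2}$, where $\frac1d=\frac1{2^*}+\frac1{4n}$. Hölder's inequality, with the remaining copies of $f$ and $\tau f$ in $L^{2^*}$, proves the claim.

By the claim and (4),
$$\|\tau w_3-w_3\|_a\lesssim\int_A^\infty s^{-5/4}\,ds\lesssim A^{-1/4}.$$
Let $J=\lceil A^{1/8}\rceil$. The balls $B_1+2je_1$, $1\le j\le J$, are disjoint, and $\|w_3\|_{2^*}\lesssim1$. So $\|\tau^jw_3\|_{L^{2^*}(B_1)}\lesssim J^{-1/2^*}$ for some $j\le J$. Since $p<2^*<a$ and $2^*\le6$, telescoping gives
$$\|w_3\|_{L^p(B_1)}\lesssim\|\tau^jw_3\|_{L^{2^*}(B_1)}+j\,\|\tau w_3-w_3\|_a\lesssim J^{-1/6}+JA^{-1/4}\lesssim A^{-1/48}.\tag{19}$$

*Conclusion.* Let $\sigma=\min(\beta/2,1/48)$ and choose $A=\eta^{-2/\sigma}$. Since $(t,1)$ is a bubble and is not free, (17)–(19) give
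$$\frac\eta2\le\|u(t)-U(t)\|_{L^p(B_1)}\lesssim A^{-\sigma}+\eta^{\alpha+1}\log A\lesssim\eta^2+\eta^{\alpha+1}\log\frac1\eta.$$
This is impossible if $\eta_0$ is small enough. ∎

## 5. Every bubble comes from the free evolution

**Proposition 6.** *Let $0<\eta\le\eta_0$. Every bubble $(t_0,r_0)$ satisfies*
$$\frac1{r_0}\le H\,D(U(t_0)),\qquad H=\exp\exp(C_\eta/\delta).$$

*Proof.* Build a chain of bubbles $(t_0,r_0),(t_1,r_1),\dots$ as follows. If $(t_k,r_k)$ is free, stop. Otherwise, let $(t_{k+1},r_{k+1})$ be a parent of it. We do not yet know that the chain stops.

*Step 1: the duration of a part of the chain is controlled by its largest radius.* Let $t\in[t_{k+1},t_k]$. By (16) and Lemma 3 with $\mu=A$,
$$\int_{B_{MAr_k}}\frac{|u(t)|^2}{|x|^2}\,dx\ge\frac{(r_k/M)^2}{(MAr_k)^2}=\frac1{M^4A^2}=:\gamma.$$
For indices $j<l$, apply Lemma 4 on $[t_l,t_j]$ with $R=MA\max_{j\le k\le l}r_k$. This gives
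$$t_j-t_l\le\Lambda\max_{j\le k\le l}r_k^2,\qquad\Lambda:=M^2A^2e^{C/(\gamma\delta)}.\tag{20}$$

*Step 2: all radii in the chain are comparable.* Let $j,l$ be two indices, in either order, with $r_j<r_l$. Let $\rho\in(r_j,r_l]$. Walk along the chain from $j$ towards $l$, and let $k$ be the first index with $r_k\ge\rho$.

By (16), $r_k\le A^2\rho$. Also $r_k$ is the largest radius between $j$ and $k$, so (20) gives $|t_k-t_j|\le\Lambda r_k^2$. Lemma 3 with $\mu=\Lambda$ carries the mass of the $k$th bubble to time $t_j$:
$$\int_{|x|<M\Lambda A^2\rho}|u(t_j)|^2\,dx\ge\frac{\rho^2}{M^2}.$$
This holds at the single time $t_j$ for every $\rho\in(r_j,r_l]$. Multiply by $\rho^{-3}$ and integrate in $\rho$:
$$\frac1{M^2}\log\frac{r_l}{r_j}\le\int_0^\infty\int_{|x|<M\Lambda A^2\rho}|u(t_j)|^2\,dx\,\frac{d\rho}{\rho^3}=\frac{(M\Lambda A^2)^2}2\int\frac{|u(t_j)|^2}{|x|^2}\,dx.$$
By Hardy's inequality, the ratio of any two radii in the chain is at most
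$$\Gamma:=\exp(CM^4A^4\Lambda^2).$$

*Step 3: the end of the chain.* By (16) and Step 2, each link moves back in time by at least $r_0^2/(A\Gamma^2)$. All times are nonnegative, so the chain stops at a free bubble $(t_J,r_J)$.

By (20) and Step 2, $t_0-t_J\le\mu r_J^2$ with $\mu=\Lambda\Gamma^2$. Put $R=M\mu r_J$, so that $R\le M\mu\Gamma r_0$. Apply Lemma 3 to $U$, then Hölder's inequality and (8):
$$\frac1{M^2\mu}\le\frac1R\|U(t_0)\|_{L^2(B_R)}\lesssim R^{2/\kappa}\|U(t_0)\|_\kappa\lesssim\big(R\,D(U(t_0))\big)^{2/\kappa}.$$
Therefore
$$\frac1{r_0}\lesssim M\mu\Gamma\,(M^2\mu)^{\kappa/2}\,D(U(t_0)).$$
Since $M$ and $A$ depend only on $\eta$, $n$ and $b$, the coefficient is at most $\exp\exp(C_\eta/\delta)$. ∎

## 6. Proof of the Theorem

It remains to see that the nonlinearity is small when there is no bubble.

**Lemma 7.** *For each $\varepsilon>0$ there are $R_0\ge1$ and $\eta\in(0,\eta_0]$ with the following property. If $f\in\dot H^1$ satisfies $\|\nabla f\|_2\le K$, $0<D(f)<\infty$ and $m(f,R_0/D(f))<\eta$, then*
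$$\|\nabla F(f)\|_{2_*,2}\le\varepsilon D(f).$$

*Proof.* Replacing $f$ by $f_\lambda$ multiplies both $D(f)$ and $\|\nabla F(f)\|_{2_*,2}$ by $\lambda$, and preserves the hypotheses. So assume $D(f)=1$.

By (7) and Hardy's inequality, $|\nabla f|+|f|/|x|$ is bounded in $L^{q,2}$. Using (7) with $\theta$ slightly below and slightly above $1/(\alpha+1)$, we find exponents $s_-<q^*<s_+$ with $\|f\|_{s_\pm}\lesssim1$. Take $s_-$ so close to $q^*$ that
$$\nu:=n\alpha\Big(\frac1{s_-}-\frac1{q^*}\Big)<b.$$
Outside $B_{R_0}$ we have $|x|^{-b}\le R_0^{-\nu}|x|^{-(b-\nu)}$. Apply (9) and Hölder's inequality separately outside and inside $B_{R_0}$:
$$\|\nabla F(f)\|_{2_*,2}\lesssim R_0^{-\nu}\|f\|_{s_-}^\alpha+\|f\|_{L^{q^*}(B_{R_0})}^\alpha.$$
We have $p<q^*<s_+$ and $\|f\|_{L^p(B_{R_0})}<R_0^\beta\eta$. By interpolation, the right side is $\lesssim R_0^{-\nu}+(R_0^\beta\eta)^{\nu'}$ for some $\nu'=\nu'(n,b)>0$. Choose $R_0$ large, and then $\eta$ small. ∎

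*Proof of the Theorem.* Let $u$ be the maximal solution from Lemma 1. As long as $\|\nabla u(t)\|_2\le K$, conservation of energy and (6) give
$$E[\phi]\ge\Big(\frac12-\frac1p\Big)\|\nabla u(t)\|_2^2=E[Q]\,\frac{\|\nabla u(t)\|_2^2}{K^2}.$$
Since $E[\phi]<E[Q]$ and $\|\nabla\phi\|_2<K$, the continuous function $\|\nabla u(t)\|_2$ never reaches $K$. The inequality thus holds on the whole lifespan. It gives (H), with $\delta$ as in (2), and also $\|\nabla\phi\|_2^2\lesssim E[\phi]$.

Take $\varepsilon=1/(2C_0)$, with $C_0$ from (5), and fix $R_0$ and $\eta$ by Lemma 7. They depend only on $n$ and $b$. Let $0<T<T_+$, and let $t\in[0,T]$ satisfy $0<D(u(t))<\infty$. Put $r=R_0/D(u(t))$.

- If $(t,r)$ is not a bubble, Lemma 7 gives $\|\nabla F(u(t))\|_{2_*,2}\le\varepsilon D(u(t))$.
- If $(t,r)$ is a bubble, (11) and Proposition 6 give $\|\nabla F(u(t))\|_{2_*,2}\lesssim D(u(t))=R_0/r\le R_0H\,D(U(t))$.

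The case $D(u(t))=0$ is trivial. We have therefore proved (3): for a.e. $t\in[0,T]$,
$$\|\nabla F(u(t))\|_{2_*,2}\le\varepsilon D(u(t))+CH\,D(U(t)).$$
Take $L^2$ norms in time, and apply (5) to $\nabla u$ and to $\nabla U$:
$$\|\nabla u\|_{S([0,T])}\le\tfrac12\|\nabla u\|_{S([0,T])}+CH\|\nabla\phi\|_2.$$
The left side is finite, so the first term on the right can be absorbed. Letting $T\to T_+$, we obtain
$$\|\nabla u\|_{S([0,T_+))}^2\lesssim H^2E[\phi].$$
By Lemma 1, $T_+=\infty$ and $u$ scatters forward in time. The same argument for the solution $\bar u(-t)$ handles negative times. Finally, (8) gives $\iint|u|^\kappa\,dx\,dt\lesssim\int D(u)^2\,dt$, and (2) follows. ∎

**Remark 1.** The hypothesis on the energy was used only to obtain (H) and to express the bound in terms of $E[\phi]$. So every maximal solution with $\sup_t\|\nabla u(t)\|_2<\|\nabla Q\|_2$ is global and scatters.

**Remark 2.** The proof also gives global existence and scattering for the defocusing equation with arbitrary $\dot H^1$ data, as in [18]. There, conservation of energy bounds $\|\nabla u(t)\|_2$. Use this bound in place of $K$ in (8) and in Sections 4–6, and let the constants depend on it. The potential term in Lemma 4 then has the favourable sign, so that lemma holds with $\delta=1$. No other estimate depends on the sign.
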